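# Anomaly effects on the LFV scale from muon decay and conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dimension-6 $\mu e$ operators with a pseudoscalar or axial quark current, which do not produce coherent $\mu\to e$ conversion at tree level. The photon anomaly and the tensor susceptibility of the QCD vacuum let the light-quark pseudoscalar operators induce $\mu\to e\gamma$ with no quark-mass suppression. We reduce this amplitude to an integral over one QCD correlator, evaluate its meson poles and resum its logarithms. For the isoscalar operators, matched at 1 TeV, the limit on the lepton-flavor violating (LFV) scale becomes about 210 TeV. The RGE analysis of meson decays gave 8–23 TeV, and we estimate 160 TeV from nuclear conversion. For single operators we also find ${\rm Br}(\eta\to\mu e)\lesssim4\times10^{-14}$ and ${\rm Br}(\eta'\to\mu e)\lesssim6\times10^{-16}$, two and three orders of magnitude below the best published indirect limits. Finally, the gluon anomaly raises the coherent coupling induced by the axial $b$-quark operators by a factor of 6–11 over the one-loop RGE result.

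## 1 Introduction

Neutrino masses induce charged LFV only at unobservable rates, so any signal would point to new interactions. The most sensitive searches use $\mu\to e\gamma$ [1] and $\mu\to e$ conversion in nuclei [2], and the latter will soon improve by several orders of magnitude [3]. For mesons, BESIII has obtained ${\rm Br}(\eta\to\mu e)<6.8\times10^{-7}$ and ${\rm Br}(\eta'\to\mu e)<6.3\times10^{-7}$ [4].

González, Kovalenko, Neill and Vignatti [5] combined limits on meson decays with one-loop QED⊗QCD renormalization group evolution (RGE). They found that operator mixing greatly strengthens the limits on individual LFV scales. Crivellin et al. [6] gave the leading-order RGE analysis of muon processes, and the mixing of axial into vector currents was exploited in Ref. [7]. For light-quark pseudoscalar operators, the best published limits we know come from spin-dependent conversion [8,9]. From it Hoferichter, Menéndez and Noël [8] inferred ${\rm Br}(\eta\to\mu e)\lesssim4\times10^{-12}$ and ${\rm Br}(\eta'\to\mu e)\lesssim5\times10^{-13}$.

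In this work we add two contributions that these analyses omit.

The first is the $\mu\to e\gamma$ amplitude of the pseudoscalar operators, which in perturbation theory is proportional to a light-quark mass. Dekens et al. [10] showed that tensor operators evade this suppression nonperturbatively. Ref. [11] noted, for flavor-diagonal dipole moments, that scalar operators inherit the effect at order $\alpha$. We evaluate it together with the $\eta$ and $\eta'$ poles. We borrow the soft-photon method from work on the muon $g-2$ [12], and the pole terms are hadronic analogues of known axion loops [13].

The second comes from the two-loop anomalous dimension of the singlet axial current [14]. Its role in heavy-quark decoupling is well known [15], and it is contained in the two-loop RGE of the low-energy effective theory [16]. To our knowledge, its effect on coherent conversion has not been evaluated.

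Sections 2 and 3 give the experimental input and the operators. Section 4 derives the dipole amplitude, and Section 5 performs the RGE. The limits follow in Section 6, and we conclude in Section 7.

## 2 Limits on $\mu\to e$ transitions

We use $D_\mu=\partial_\mu+ieQA_\mu$ and neglect $m_e$. For couplings $z_Y$ of lepton chirality $Y=L,R$, we write $\|z\|^2=|z_L|^2+|z_R|^2$. Consider

$$
\mathcal L=\sum_Y\left[d_Y\,\bar e\sigma^{\mu\nu}P_Y\mu\,F_{\mu\nu}+v^p_Y\,\bar e\gamma^\mu P_Y\mu\;\bar p\gamma_\mu p\right]+{\rm H.c.}\tag{1}
$$

The radiative width is $m_\mu^3\|d\|^2/4\pi$. The limit ${\rm Br}(\mu\to e\gamma)<1.5\times10^{-13}$ [1] therefore gives

$$
\|d\|<2.19\times10^{-14}\ {\rm GeV}^{-1}.\tag{2}
$$

The coherent conversion ratio is [17]

$$
{\rm CR}=\frac{4m_\mu^5}{\Gamma_{\rm cap}}\sum_Y\left|v_Y^pV^{(p)}+\frac{d_{\bar Y}D_N}{4m_\mu}\right|^2,\tag{3}
$$

where $\bar Y$ is the opposite chirality and $V^{(p)}$, $D_N$ are overlap integrals. The limit ${\rm CR(Au)}<7\times10^{-13}$ [2] bounds the norm of the amplitude by $3.38\times10^{-13}\,{\rm GeV}^{-2}$. By Eq. (2), the dipole supplies at most $0.10\times10^{-13}\,{\rm GeV}^{-2}$. The triangle inequality then gives

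$$
\|v^p\|<3.57\times10^{-12}\ {\rm GeV}^{-2},\tag{4}
$$

whatever dipole coefficient is present at high energies. Numerical inputs are collected in Appendix B.

## 3 Effective LFV interactions

The operators of interest are

$$
\mathcal L_{\ell q}=\sum_{q,Y}\left[p_Y^q\,\bar eP_Y\mu\;\bar q\gamma_5q+\bar e\gamma^\mu P_Y\mu\;\bar q\gamma_\mu\left(v_Y^q+a_Y^q\gamma_5\right)q\right]+{\rm H.c.}\tag{5}
$$

In terms of the Wilson coefficients of Ref. [5],

$$
p^q_{R,L}=\frac{C^{(q)SP}\pm C^{(q)PP}}{\Lambda^2},\qquad
a^q_{R,L}=\frac{C^{(q)VA}\pm C^{(q)AA}}{\Lambda^2}.
$$

We adopt their isospin combinations $C^{(0/3)}=C^{(u)}\pm C^{(d)}$ and their individual scales,

$$
\frac{|C^{(q)AB}|}{\Lambda^2}=\frac{4\pi}{\big(\Lambda^{(q)AB}_{\mu e}\big)^2}.\tag{6}
$$

Unless stated otherwise, only one coefficient is nonzero at the matching scale $\Lambda$.

We take two values of $\Lambda$. For $\Lambda=m_W$, QED⊗QCD is the correct effective theory. For $\Lambda=1$ TeV we follow Ref. [5] in omitting electroweak running, which permits a direct comparison.

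## 4 Long-distance matching of the pseudoscalar operators

### 4.1 The dipole amplitude

Parity forbids matrix elements of $\bar q\gamma_5q$ with fewer than two photons. The decay $\mu\to e\gamma$ thus starts at order $e^3$, with one photon emitted and the other absorbed by the muon or electron.

To first order in its momentum, the real photon is a constant field $F_{\mu\nu}$. Define the dual field $\hat F$ by $\sigma_{\mu\nu}\hat F^{\mu\nu}=\sigma_{\mu\nu}F^{\mu\nu}\gamma_5$. With $j^\mu=\sum_qQ_q\bar q\gamma^\mu q$, Lorentz invariance and parity leave one function:

$$
\Pi_q^\mu(k)=i\!\int\! d^4x\,e^{ikx}\langle T\,j^\mu(x)\,\bar q\gamma_5q(0)\rangle_F=-2ie\,\hat F^{\mu\nu}k_\nu\,w_q(t),\qquad t=-k^2.\tag{7}
$$

Let $\Gamma$ be any combination of $1$ and $\gamma_5$. For $k$ large compared with the fermion masses and external momenta, the two tree diagrams give

$$
i\!\int\! d^4x\,e^{ikx}\,T\,\bar\psi\gamma^\mu\psi(x)\,\bar\psi\Gamma\psi(0)
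=-\frac{k_\nu}{k^2}\bar\psi[\gamma^\mu,\gamma^\nu]\Gamma\psi
=\frac{2ik_\nu}{k^2}\bar\psi\sigma^{\mu\nu}\Gamma\psi.\tag{8}
$$

We apply Eq. (8) to the lepton line with momentum $-k$ and join it to Eq. (7) with a photon propagator:

$$
\begin{aligned}
\delta\mathcal L&=e^2Q_\ell\,p_Y^q\int\!\frac{d^4k}{(2\pi)^4}\frac{-i}{k^2}\,\Pi_{q\mu}(k)\,\frac{-2ik_\rho}{k^2}\,\bar e\sigma^{\mu\rho}P_Y\mu\\
&=ie^3Q_\ell\,p_Y^q\int\!\frac{d^4k}{(2\pi)^4}\frac{w_q}{k^2}\;\bar e\sigma^{\mu\nu}\gamma_5P_Y\mu\,F_{\mu\nu}.
\end{aligned}
$$

The second line uses $k^\nu k^\rho\to k^2g^{\nu\rho}/4$. After Wick rotation the integral equals $-(i/16\pi^2)\int dt\,w_q$. With $\lambda_{R,L}=\pm1$ we obtain

$$
d_Y=\lambda_YQ_\ell\,\frac{e\alpha}{4\pi}\sum_qp_Y^q(\mu_0)\,I_q,\qquad I_q=\int_0^{\Lambda^2}\!dt\,w_q(t).\tag{9}
$$

The density and its coefficient are renormalized in QCD at $\mu_0=2$ GeV. At leading logarithmic order, the upper limit expresses the vanishing of the tensor and dipole coefficients at $\Lambda$.

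The neglected external momenta give relative corrections of order $m_\mu^2/M^2$, where $M$ is the lightest hadronic scale. We work in the isospin limit. The pion then drops out for the isoscalar and strange operators, and these corrections are a few percent.

### 4.2 Constraints on the correlator

At large $t$, Eq. (8) also applies to the quarks. We define the tensor susceptibility [18] by $\langle\bar q\sigma^{\mu\nu}q\rangle_F=eQ_q\tau_qF^{\mu\nu}$, and find

$$
w_q(t)\to\frac{Q_q^2\,\tau_q}{t}.\tag{10}
$$

This tail survives in the chiral limit.

At $t=0$, the anomalous Ward identity gives $m_qw_q(0)=N_cQ_q^2/8\pi^2$ plus a flavor-independent gluonic term. That term cancels in non-singlet combinations. With $\hat m=m_u=m_d$,

$$
\hat m\,[w_u(0)-w_d(0)]=\hat m\,[w_u(0)+w_d(0)]-2m_sw_s(0)=\frac1{8\pi^2}.\tag{11}
$$

The free-quark triangle checks the normalization and relative sign of Eqs. (10) and (11):

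$$
w_q^{\rm free}=\frac{N_cQ_q^2m_q}{8\pi^2}\int_0^1\frac{dz}{m_q^2+z(1-z)t},\qquad
\tau_q^{\rm free}(\mu)=\frac{N_cm_q}{4\pi^2}\ln\frac{\mu^2}{m_q^2}.\tag{12}
$$

Lattice QCD finds that $\tau_q$ has the same sign as $\tau_q^{\rm free}$ [19], so it is positive in our convention.

### 4.3 Meson poles

Let $H_P^q=\langle0|\bar qi\gamma_5q|P\rangle$, and let $F_P(t)$ be the $P\gamma^*\gamma$ form factor, with $F_{\pi^0}(0)=1/(4\pi^2F_\pi)$. Single-meson states contribute

$$
w_q^{\rm pole}(t)=\sum_{P=\pi^0,\eta,\eta'}\frac{H_P^q\,F_P(t)}{2\,(t+M_P^2)}.\tag{13}
$$

We write $H_P^q=B_0F_\pi\xi_P^q$, with $B_0=M_\pi^2/2\hat m$. In the scheme of Ref. [20], the $\xi_P^q$ are the axial decay constants in units of $F_\pi$.

The pion saturates the isovector identity in Eq. (11). For the octet identity, the $\eta$ and $\eta'$ give $0.0147$, against the exact $0.0127$. This tests the signs and sizes of the pole terms to 16%.

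The measured form factors are well described by $F_P(0)/(1+t/\bar M_P^2)$ [21]. Hence

$$
J_q\equiv\int_0^\infty\! dt\,w_q^{\rm pole}=\frac{B_0F_\pi}{2}\sum_P\xi_P^qF_P(0)\,g_P,\qquad
g_P=\frac{\bar M_P^2}{\bar M_P^2-M_P^2}\ln\frac{\bar M_P^2}{M_P^2}.\tag{14}
$$

With the $\eta$ and $\eta'$ terms shown separately,

$$
J_u+J_d=(0.074+0.050)\ {\rm GeV},\qquad J_s=(-0.059+0.055)\ {\rm GeV}.\tag{15}
$$

The two mesons add for the isoscalar density and nearly cancel for the strange one.

## 5 QED⊗QCD evolution of the Wilson coefficients

We use one-loop running of $\alpha_s$ with five flavors and $\alpha_s(\mu_0)=0.30$:

$$
\alpha_s(\mu)=\frac{\alpha_s(\mu_0)}{x},\qquad x=1+\frac1\kappa\ln\frac{\mu^2}{\mu_0^2},\qquad\kappa=\frac{12\pi}{23\,\alpha_s(\mu_0)}=5.46.
$$

The value of $x$ at $\mu=\Lambda$ is $X=2.352$ for $m_W$ and $X=3.275$ for 1 TeV.

### 5.1 Pseudoscalar operators

The product $p^q\,\bar q\gamma_5q$ is invariant under QCD evolution. We can therefore evaluate Eq. (10) at $\mu^2=t$, where $p^q(\mu)=p^q(\mu_0)\,x^{-12/23}$. The susceptibility obeys

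$$
\frac{d\tau_q}{d\ln\mu^2}=-\frac{C_F\alpha_s}{4\pi}\tau_q+\frac{N_cm_q(\mu)}{4\pi^2}.
$$

The first term is the anomalous dimension of the tensor current, and the second follows from Eq. (12). Since $m_q\propto x^{-12/23}$, the solution is

$$
\tau_q(\mu)=\tau_q(\mu_0)\,x^{-4/23}+\frac{N_cm_q(\mu_0)}{4\pi^2}\,\frac{23\kappa}{15}\left(x^{11/23}-x^{-4/23}\right).
$$

Integrating with $dt/t=\kappa\,dx$ and adding the poles gives

$$
I_q=J_q+Q_q^2\left[\tau_q(\mu_0)\,(S_1+\delta)+\frac{N_cm_q(\mu_0)}{4\pi^2}S_2\right],\tag{16}
$$

$$
S_1=\frac{23\kappa}{7}\left(X^{7/23}-1\right),\qquad
S_2=\frac{23\kappa}{15}\left[\frac{23\kappa}{22}\left(X^{22/23}-1\right)-S_1\right].
$$

Numerically, $(S_1,S_2)=(5.34,\,15.9)$ at $m_W$ and $(7.81,\,35.6)$ at 1 TeV. The pole terms fall as $1/t^2$, so they do not duplicate the logarithms. A perturbative analysis contains only the $S_2$ term, which we neglect for $u$ and $d$.

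The constant $\delta$ stands for the non-pole part of $w_q$ at hadronic momenta and for finite matching terms. We have not calculated it. A tail that sets in at $t_0$ gives $\delta=\ln(\mu_0^2/t_0)$, and we assume $\delta=1\pm1.5$. This covers $\sqrt{t_0}$ from 0.6 to 2.6 GeV.

We assign a 20% error to each pole term, guided by the test of Eq. (11). We assign 15% to the bracket in Eq. (16) for higher orders. Adding these in quadrature with the errors of $\delta$ and $\tau_q$, we obtain for $I_0\equiv I_u+I_d$ and $I_s$

$$
\begin{array}{lll}
\Lambda=m_W:&I_0=0.28(5)\ {\rm GeV},&I_s=0.048(22)\ {\rm GeV},\\[2pt]
\Lambda=1\ {\rm TeV}:&I_0=0.34(5)\ {\rm GeV},&I_s=0.079(25)\ {\rm GeV}.
\end{array}\tag{17}
$$

These errors are theory estimates. The isoscalar result is the more stable, because its pole and logarithmic parts are both positive.

### 5.2 Axial operators

The gluon anomaly renormalizes the axial current of each flavor [14]:

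$$
\frac{d}{d\ln\mu}\,\bar q\gamma_\mu\gamma_5q=-\left(\frac{\alpha_s}{\pi}\right)^2\sum_{q'}\bar q'\gamma_\mu\gamma_5q'.
$$

We combine this with the one-loop photon exchange and penguin terms [5,6]. The relevant equations are

$$
\frac{da_Y^q}{d\ln\mu}=\left(\frac{\alpha_s}{\pi}\right)^2\sum_{q'}a_Y^{q'},\qquad
\frac{dv_Y^q}{d\ln\mu}=\lambda_Y\frac{3\alpha}{\pi}Q_\ell Q_q\,a_Y^q+\frac{2\alpha}{3\pi}Q_q\sum_{q'}N_cQ_{q'}v_Y^{q'}.\tag{18}
$$

Let only $a^h$, with $h=c$ or $b$, be nonzero at $\Lambda$. It reaches the light-quark vector currents in two ways.

The known path first generates $v_Y^h=-\lambda_Y(3\alpha/\pi)Q_\ell Q_h\ln(\Lambda/\mu)\,a_Y^h$. The penguin term then transfers this to the light quarks, at a total order $\alpha^2$.

The second path starts from the first of Eqs. (18). For each light quark it gives $a_Y^q(\mu)=-\epsilon(\mu)\,a_Y^h$, where

$$
\epsilon(\mu)=\int_\mu^\Lambda\frac{d\mu'}{\mu'}\left(\frac{\alpha_s}{\pi}\right)^2=\frac{6}{23\pi}\left[\alpha_s(\mu)-\alpha_s(\Lambda)\right],\qquad\mu>m_h.\tag{19}
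$$

Below $m_h$ the heavy quark decouples and $\epsilon$ stays constant. We drop terms of order $\epsilon^2$, since $\epsilon<0.023$. Photon exchange then converts $a^q$ into $v^q$ at first order in $\alpha$. No other path exists at this order and logarithmic accuracy, because QCD does not renormalize the conserved vector currents.

Integrating down to a hadronic scale $\mu_H$, we find

$$
v_Y^q=\lambda_YQ_\ell Q_q\,R_h\,a_Y^h,\qquad
R_h=\frac{3\alpha}{\pi}E_h+\frac{\alpha^2}{\pi^2}N_cQ_h^2\ln^2\frac{\Lambda}{m_h},\tag{20}
$$

$$
E_h=\int_{\mu_H}^\Lambda\frac{d\mu}{\mu}\,\epsilon
=\frac{6}{23\pi}\left[\frac{6\pi}{23}\ln\frac{\alpha_s(m_h)}{\alpha_s(\Lambda)}-\alpha_s(\Lambda)\ln\frac\Lambda{m_h}\right]+\epsilon(m_h)\ln\frac{m_h}{\mu_H}.
$$

Both terms of $R_h$ are positive, so the two paths add. The induced current is the electromagnetic one. The neutron coupling therefore vanishes, and $\|v^p\|=R_h\|a^h\|$. Table 1 gives the values for $\mu_H=1$ GeV.

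| $h$ | $\Lambda$ | $E_h$ | Anomaly term | Penguin term | $R_h$ / penguin term |
|---|---|---|---|---|---|
| $b$ | $m_W$ | 0.0235 | $1.64\times10^{-4}$ | $0.16\times10^{-4}$ | 11 |
| $b$ | 1 TeV | 0.0400 | $2.79\times10^{-4}$ | $0.54\times10^{-4}$ | 6.2 |
| $c$ | $m_W$ | 0.0313 | $2.18\times10^{-4}$ | $1.24\times10^{-4}$ | 2.8 |
| $c$ | 1 TeV | 0.0477 | $3.32\times10^{-4}$ | $3.20\times10^{-4}$ | 2.0 |

*Table 1: The two contributions to $R_h$ in Eq. (20).*

Varying $\mu_H$ by a factor of two changes $R_h$ by less than 30%, which we take as its uncertainty. Electroweak running above $m_W$ would add terms of order $10^{-4}$ for $h=b$ [9]. It does not affect the entries for $\Lambda=m_W$.

## 6 Anomaly induced limits on the Wilson coefficients

### 6.1 Individual LFV scales

Equations (2) and (9) give

$$
\Big\|\sum_qI_q\,p^q(\mu_0)\Big\|<D=1.24\times10^{-10}\ {\rm GeV}^{-1}.\tag{21}
$$

Together with Eqs. (4), (6) and (20), this yields

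$$
\big(\Lambda_{\mu e}^{(0)PP/SP}\big)^2>\frac{2\sqrt2\,\pi X^{12/23}I_0}{D},\qquad
\big(\Lambda_{\mu e}^{(s)PP/SP}\big)^2>\frac{4\sqrt2\,\pi X^{12/23}I_s}{D},
$$

$$
\big(\Lambda_{\mu e}^{(h)AA/VA}\big)^2>\frac{4\sqrt2\,\pi R_h}{3.57\times10^{-12}}\ {\rm GeV}^2.\tag{22}
$$

Table 2 lists the results. It also shows what previously known mechanisms give for conversion, in the same conventions (Appendix A).

| Scale | Ref. [5], 1 TeV | Known, $m_W$ | **This work, $m_W$** | Known, 1 TeV | **This work, 1 TeV** |
|---|---|---|---|---|---|
| $\Lambda^{(0)PP/SP}_{\mu e}$ | 23 / 7.8 | 97 | **177** (160) | 161 | **212** (196) |
| $\Lambda^{(s)PP/SP}_{\mu e}$ | 12 / 1.7 | 105 | **104** (76) | 115 | **145** (120) |
| $\Lambda^{(c)AA/VA}_{\mu e}$ | 5.1 | 25 | **41** (35) | 40 | **57** (48) |
| $\Lambda^{(b)AA/VA}_{\mu e}$ | 1.4 | 8.8 | **30** (25) | 16 | **41** (34) |

*Table 2: Lower limits on the individual LFV scales, in TeV. Column headings give the matching scale. Values in parentheses use the lower end of the theory range.*

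For the isoscalar operators, $\mu\to e\gamma$ is the most sensitive probe. It improves on conversion by a factor of 3.4 in the Wilson coefficient at $m_W$ and 1.7 at 1 TeV. For the strange operators it equals conversion at $m_W$ and is moderately stronger at 1 TeV. For the isovector operators, spin-dependent conversion [8] remains stronger because of the pion pole.

The axial limits hold for an arbitrary dipole coefficient at $\Lambda$. If that coefficient is set to zero, the two-loop mixing into the dipole [6] and Eq. (2) give about 36 TeV for $b$ and 82 TeV for $c$ at $m_W$. We do not surpass those values, but a dipole term can remove them, whereas it cannot remove ours. The enhancement in Table 1 carries over to the coming conversion experiments.

### 6.2 Leptonic decays of $\eta$ and $\eta'$

Summed over both charge assignments, the branching ratio is [8]

$$
{\rm Br}(P\to\mu e)=\frac{(M_P^2-m_\mu^2)^2}{8\pi\Gamma_PM_P^3}\,\Big\|\sum_qH_P^q\,p^q(\mu_0)\Big\|^2.
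$$

For a flavor direction $p^q\propto n_q$, define $H_P=\sum_qn_qH_P^q$ and $I=\sum_qn_qI_q$. Equation (21) then implies

$$
{\rm Br}(\eta\to\mu e)<2.4\times10^{-16}\left(\frac{H_\eta/I}{\rm GeV}\right)^2,\qquad
{\rm Br}(\eta'\to\mu e)<3.1\times10^{-18}\left(\frac{H_{\eta'}/I}{\rm GeV}\right)^2.\tag{23}
$$

Table 3 uses the smallest $I$ allowed by the ranges in Eq. (17), over both values of $\Lambda$. In the singlet direction the two terms of $H_\eta$ partly cancel, and we bound their sum by the larger one.

| $(n_u,n_d,n_s)$ | $I_{\min}$ [GeV] | $\eta$, this work | $\eta$, Ref. [8] | $\eta'$, this work | $\eta'$, Ref. [8] |
|---|---|---|---|---|---|
| $(1,1,0)$ | 0.23 | $7\times10^{-16}$ | – | $6\times10^{-18}$ | – |
| $(0,0,1)$ | 0.026 | $3.4\times10^{-14}$ | – | $6\times10^{-16}$ | – |
| $(1,1,1)$ | 0.26 | $6\times10^{-16}$ | $4.1\times10^{-12}$ | $2\times10^{-17}$ | $5.4\times10^{-13}$ |
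| $(1,1,-2)$ | 0.082 | $3.6\times10^{-14}$ | $1.6\times10^{-12}$ | $7\times10^{-17}$ | $2.1\times10^{-14}$ |

*Table 3: Upper limits on ${\rm Br}(P\to\mu e)$. Ref. [8] also quotes its weakest limits under variation of the hadronic input. It assumes a single operator at the hadronic scale, while we assume one at $\Lambda$.*

The axial and gluonic benchmarks of Ref. [8] already lie below our weakest entries. Over all the benchmarks of that work, the limits thus become

$$
{\rm Br}(\eta\to\mu e)\lesssim4\times10^{-14},\qquad{\rm Br}(\eta'\to\mu e)\lesssim6\times10^{-16}.\tag{24}
$$

These limits extend beyond single operators. Let $p^u=p^d$ and $p^s$ be any complex pseudoscalar couplings with ${\rm Re}\sum_Yp_Y^{u*}p_Y^s\ge0$. Since $I_0$ and $I_s$ are positive, Eq. (21) gives

$$
I_0^2\|p^u\|^2+I_s^2\|p^s\|^2<D^2.
$$

Both coefficients are then bounded simultaneously. By the Cauchy–Schwarz inequality, each branching ratio is below the sum of the first two rows of Table 3, so Eq. (24) holds throughout this region. The region contains the singlet direction, to which spin-dependent conversion is blind in the large-$N_c$ estimate of Ref. [8].

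## 7 Summary and Conclusions

We evaluated the $\mu\to e\gamma$ amplitude induced by light-quark pseudoscalar operators, including its meson poles and resummed logarithms. The resulting limits on the isoscalar and strange LFV scales are 9 to 85 times those of Ref. [5]. The isoscalar limit also exceeds what nuclear conversion provides. The same amplitude lowers the published indirect limits on $\eta\to\mu e$ and $\eta'\to\mu e$ by two and three orders of magnitude.

For the heavy-quark axial operators, the gluon anomaly generates coherent conversion at first order in $\alpha$. For the $b$ quark this is the dominant mechanism, and it raises the rate due to the vector coupling by a factor of 40–130.

The pseudoscalar limits assume that no independent dipole or tensor coefficient cancels the amplitude. They also depend on the hadronic constant $\delta$, which we have only estimated. A lattice calculation of $w_q(t)$ would fix its long-distance part, and would most benefit the strange-quark limit.

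## Appendix A: Conversion limits from known mechanisms

**Isoscalar operators.** Spin-dependent conversion gives no stable limit here, because the isoscalar nucleon matrix element is compatible with zero [8]. Coherent conversion arises at second order in the scalar–tensor mixing. We know of no published limit from this effect, so we estimate it.

The two off-diagonal anomalous dimensions are $-2Q_\ell Q_q$ and $-96Q_\ell Q_q$, in units of $\alpha/4\pi$ [5]. They act only on the operator with equal quark and lepton chiralities. Half of the change in its coefficient goes into the coefficient $s_Y^q$ of $\bar eP_Y\mu\,\bar qq$. Normalized at $\mu_0$, this gives

$$
\|s^q\|=24\kappa^2Q_q^2\left(\frac\alpha{4\pi}\right)^2\|p^q\|\int_{x(\mu_H)}^X\!dx\int_x^X\!dx'\left(\frac x{x'}\right)^{16/23}.
$$

The double integral is 1.02 at $m_W$ and 2.38 at 1 TeV. With $\langle N|\bar qq|N\rangle=\sigma_{\pi N}/2\hat m=8.6$, the nucleon coupling is $1.2\times10^{-3}\|p^u\|$ and $2.8\times10^{-3}\|p^u\|$, respectively.

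The strongest constraint is ${\rm CR(Ti)}<6.1\times10^{-13}$ [2]. It bounds this coupling by $1.75\times10^{-12}\,{\rm GeV}^{-2}$, as follows from Eq. (3) with $V^{(p)}\to S^{(p)}+S^{(n)}$. Hence $\|p^u(\mu_0)\|<1.5\times10^{-9}$ and $6.4\times10^{-10}\,{\rm GeV}^{-2}$. This estimate omits recoil-suppressed terms of order $\alpha m_\mu/m_N$.

**Strange operators.** Equation (3.5) of Ref. [9] bounds the difference of the two chiral coefficients by $1.5\times10^{-4}$, in units of $4G_F/\sqrt2$. This corresponds to $\|p^s(\mu_0)\|<2.5\times10^{-9}\,{\rm GeV}^{-2}$.

**Axial operators.** We use Eq. (22) with only the penguin term of $R_h$.

## Appendix B: Input parameters

We use $\alpha=1/137.04$, $\Gamma_\mu=3.00\times10^{-19}$ GeV, $m_c=1.27$ GeV, $m_b=4.18$ GeV, $F_\pi=92.3$ MeV and $\sigma_{\pi N}=59$ MeV. At $\mu_0$ we take $\hat m=3.43$ MeV and $m_s=93.5$ MeV, so that $B_0F_\pi=0.245\ {\rm GeV}^2$.

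For the susceptibilities we take $\tau_{u,d}(\mu_0)=44(2)$ MeV and $\tau_s(\mu_0)=56(12)$ MeV, based on Ref. [19]. The strange-quark error is enlarged because the lattice determinations differ and depend on an additive subtraction.

| $P$ | $M_P$ [GeV] | $\Gamma_P$ [keV] | $F_P(0)$ [GeV$^{-1}$] | $\bar M_P$ [GeV] | $g_P$ | $\xi^{u,d}_P$ | $\xi^s_P$ |
|---|---|---|---|---|---|---|---|
| $\eta$ | 0.548 | 1.31 | 0.274 | 0.774 | 1.385 | 0.80 | −1.26 |
| $\eta'$ | 0.958 | 188 | 0.344 | 0.859 | 0.895 | 0.66 | 1.45 |

*Table 4: Meson parameters. $F_P(0)$ follows from the two-photon widths, $\bar M_P$ from Ref. [21], and $\xi_P^q$ from the phenomenological set in Table I of Ref. [8].*

For gold, $V^{(p)}=0.0974$, $D_N=0.189$ and $\Gamma_{\rm cap}=8.60\times10^{-18}$ GeV. For titanium, $S^{(p)}+S^{(n)}=0.0803$ and $\Gamma_{\rm cap}=1.70\times10^{-18}$ GeV [17].
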